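\documentclass[11pt,oneside]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}

\def\NP{\ensuremath{\mathbf{NP}}}
\def\RP{\ensuremath{\mathbf{RP}}}
\def\BPTIME{\ensuremath{\mathbf{BPTIME}}}
\def\numP{\textup{\#}\mathbf{P}}
\def\nBIS{\textsc{\#BIS}}
\def\Gap{\textup{\textsc{Gap}}}
\def\Rset{\mathbb{R}}
\def\Zset{\mathbb{Z}}
\def\Fset{\mathbb{F}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\ind}{ind}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A sharp threshold for approximately counting\\ vertices of 0/1 polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

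\begin{document}
\maketitle

\begin{abstract}
We determine how well one can approximate the number of vertices of a 0/1 polytope in $\Rset^n$ that is given by linear inequalities, possibly involving auxiliary variables. The ratio $(e/2)^n$ is essentially attained in randomised polynomial time, and no smaller base is attainable unless $\NP\subseteq\BPTIME(N^{O(\log\log N)})$. More generally, we find the exact curve separating the easy gap versions of the problem from the hard ones. For polytopes given without auxiliary variables, we show that even the logarithm of the number of vertices is \NP-hard to approximate within any constant factor.
\end{abstract}

\subsubsection*{Keywords} 0/1 polytopes, approximate counting, extended formulations, hardness of approximation.

\subsubsection*{MSC} 68Q17, 52B05, 68W25, 90C05.

\section{Introduction}

A \emph{0/1 polytope} is the convex hull of a nonempty subset of $\{0,1\}^n$. Every 0/1 point of such a polytope $P$ is a vertex, and we write $v(P)$ for their number. When $P$ is described by inequalities, linear programming finds the best vertex for any linear objective. This paper asks how much can be learnt in polynomial time about the \emph{number} of vertices. Guo and Jerrum~\cite{GJ21} posed the problem in the following form.

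\begin{description}[itemsep=0pt]
\item[Problem:] \textsc{\#Vertices of a 0/1 Polytope}.
\item[Instance:] An integer matrix $A$ with $n$ columns, and an integer vector $b$.
\item[Promise:] The set $P=\{x\in\Rset^n:Ax\le b\}$ is a 0/1 polytope.
\item[Output:] $v(P)$.
\end{description}

Many polytopes in combinatorial optimisation have a short description only when auxiliary variables are allowed. Such a description is called an extended formulation, and it leads to a second version of the problem.

\begin{description}[itemsep=0pt]
\item[Problem:] \textsc{\#Vertices of a Projected 0/1 Polytope}.
\item[Instance:] Integer matrices $A$ and $B$, where $A$ has $n$ columns, and an integer vector $b$.
\item[Promise:] The set $P=\{x\in\Rset^n:Ax+Bz\le b\text{ for some real }z\}$ is a 0/1 polytope.
\item[Output:] $v(P)$.
\end{description}

Guo and Jerrum~\cite{GJ21} showed that the first problem is $\numP$-complete. For transposes of network matrices they showed that approximating it is equivalent to approximating \nBIS, the problem of counting independent sets in a bipartite graph~\cite{DGGJ}. Their stated long-term aim was to characterise the complexity of approximation in general. They have since proved that there is no fully polynomial randomised approximation scheme (FPRAS) unless $\RP=\NP$~\cite{GJ26}. On the algorithmic side, they reduced the case of network matrices to counting integer flows, for which an FPRAS is now available~\cite[Cor.~C.22]{ChenLiu} (see also~\cite{OpenAI}). Liu and Yin~\cite{LiuYin} have given a subexponential-time approximation algorithm for \nBIS.

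The absence of an FPRAS says little about which approximations \emph{are} possible. Say that an algorithm achieves \emph{ratio} $r$ if, with probability at least $\frac34$, its output $Z$ satisfies $v(P)\le Z\le r\,v(P)$. The ratio $2^n$ is trivial. A finer picture comes from the following promise problem, defined for constants $0<\beta<\alpha<\ln2$.

\begin{description}[itemsep=0pt]
\item[Problem:] $\Gap(\alpha,\beta)$.
\item[Instance:] A 0/1 polytope $P\subset\Rset^n$, presented in one of the two ways above.
\item[Promise:] Either $v(P)\ge e^{\alpha n}$ or $v(P)\le e^{\beta n}$.
\item[Output:] Which of the two holds.
\end{description}

The answer will involve an explicit curve. Let $H(s)=-s\ln s-(1-s)\ln(1-s)$, and for $c>0$ put
\[
\psi_c(s)=\frac{s^c}{s^c+(1-s)^c},\qquad \varphi(c)=\int_0^1H(\psi_c(s))\,ds .
\]
The map $\psi_c$ is an increasing bijection of $[0,1]$ with inverse $\psi_{1/c}$. As $c$ runs from $0$ to $\infty$, the value $\varphi(c)$ decreases continuously and strictly from $\ln2$ to $0$. So the rule
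\begin{equation}\label{eq:R}
R\bigl(\varphi(1/c)\bigr)=\ln2-\varphi(c)\qquad(c>0)
\end{equation}
defines a continuous increasing bijection $R$ of $(0,\ln 2)$. Since $\varphi(1)=\frac12$, we have $R(\frac12)=\ln2-\frac12$.

We start with the positive side. The algorithm is that of Barvinok and Samorodnitsky~\cite{BS01,BS07}, which maximises a random linear function over~$P$. We need one of their estimates in a symmetrised form, and give the short proof at the end of this section.

\begin{proposition}\label{prop:alg}
The following hold for projected 0/1 polytopes.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item For $0<\varepsilon\le1$, the ratio $(1+\varepsilon)(e/2)^n$ is achieved by a randomised algorithm running in time polynomial in the input size and $\varepsilon^{-1}$.
\item If $\beta<R(\alpha)$, then $\Gap(\alpha,\beta)$ has a randomised polynomial-time algorithm.
\end{enumerate}
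\end{proposition}

This algorithm ignores everything about the inequalities except that one can optimise over them. Our main result (Theorem~\ref{thm:main}) is that it nevertheless cannot be improved. Unless $\NP\subseteq\BPTIME(N^{O(\log\log N)})$, no randomised polynomial-time algorithm achieves ratio $\rho^n$ with $\rho<e/2\approx1.359$, and none solves $\Gap(\alpha,\beta)$ with $\beta>R(\alpha)$. For projected polytopes this settles every gap problem off the curve $\beta=R(\alpha)$.

For polytopes given without auxiliary variables we prove (Theorem~\ref{thm:facets}) that, for every constant~$C$, there is an $\alpha>0$ for which $\Gap(\alpha,\alpha/C)$ is \NP-hard. This strengthens the theorem of~\cite{GJ26} from an FPRAS for $v(P)$ to any constant-factor approximation of $\ln v(P)$. In that model we fall short of a sharp threshold: we show that the best base $\rho$ lies in $(1,e/2]$ unless $\RP=\NP$, but we do not determine it. Our results also leave the totally unimodular case open.

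The constant $e/2$ has a geometric origin. The hypersimplex $\Delta_\ell=\{y\in[0,1]^k:\sum_iy_i=\ell\}$ has $\binom k\ell$ vertices, and the geometric mean of these numbers over $\ell$ is $(\sqrt e)^{k+o(k)}$. The Minkowski average of the hypersimplices is a permutahedron, and it fits inside a 0/1 polytope with only $(2/\sqrt e)^{k+o(k)}$ vertices. The quotient of the two bases is $e/2$. In our reduction, a satisfying assignment of a formula selects one hypersimplex in each of many blocks of coordinates. A spurious solution of a linear relaxation selects an average in most blocks, and is absorbed by a fixed polytope with few vertices.

The main difficulty is to keep the promise. A satisfiable formula may have fractional solutions arbitrarily close to the true one, and the convex hull must absorb all of them \emph{exactly}, or it will acquire fractional vertices. Lemma~\ref{lem:split} provides a relaxation of satisfiability for which this happens.

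Several ingredients are borrowed. Section~\ref{sec:cover} adapts an argument of Dyer, F\"uredi and McDiarmid~\cite{DFM} on random 0/1 polytopes, where the constant $2/\sqrt e$ already appears. Section~\ref{sec:facets} uses the device of~\cite{GJ26} for representing a half-integral variable by two binary coordinates. Section~\ref{sec:relax} combines a relaxation in the style of Sherali and Adams~\cite{SA}, conditioning on random variables as in~\cite{BRS}, and the local correction of multilinear polynomials~\cite{BFL,BF}.

\begin{proof}[Proof of Proposition~\ref{prop:alg}]
Let $U_1,\dots,U_n$ be independent and uniform on $(0,1)$, and let $L_i=\ln(U_i/(1-U_i))$. These logistic variables are symmetric about~$0$. For nonempty $V\subseteq\{0,1\}^n$ and $c>0$, define
\[
\Gamma(V)=\Ex\max_{x\in V}\ip Lx,\qquad \kappa(c)=\Ex\ln\cosh(cL_1/2).
\]
We claim that
\begin{equation}\label{eq:width}
\ln|V|\le\Gamma(V)\le c^{-1}\bigl(\ln|V|+n\kappa(c)\bigr).
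\end{equation}

The first inequality is from~\cite{BS07} (see also~\cite{HJ}), and follows by induction on~$n$. Let $V_0,V_1\subseteq\{0,1\}^{n-1}$ be the two slices of $V$ along the last coordinate. If one is empty, then $\Gamma(V)$ equals $\Gamma$ of the other. Otherwise, conditioning on $L_n$ gives
\[
\Gamma(V)\ge\Ex\max\{\Gamma(V_0),\,\Gamma(V_1)+L_n\}=\ln\bigl(e^{\Gamma(V_0)}+e^{\Gamma(V_1)}\bigr)\ge\ln|V|.
\]
For the second, let $W_x=\prod_i e^{cL_i(x_i-1/2)}/\cosh(cL_i/2)$. Symmetry of the $L_i$ gives $\Ex W_x=1$. By Jensen's inequality,
\[
c\,\Gamma(V)-n\kappa(c)=\Ex\max_{x\in V}\ln W_x\le\ln\sum_{x\in V}\Ex W_x=\ln|V|.
\]

Next we evaluate $\kappa$. A direct calculation gives
\[
\ln\cosh(cL_1/2)=cL_1\bigl(\psi_c(U_1)-\tfrac12\bigr)+H(\psi_c(U_1))-\ln2.
\]
Since $L_1=-H'(U_1)$, integration by parts yields $\Ex[L_1\psi_c(U_1)]=\int_0^1H\,d\psi_c=\varphi(1/c)$. Hence
\begin{equation}\label{eq:kappa}
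\kappa(c)=c\,\varphi(1/c)+\varphi(c)-\ln2,\qquad\text{and in particular }\kappa(1)=\ln(e/2).
\end{equation}

Now let $V$ be the vertex set of $P$. Each value $\max_{x\in V}\ip Lx$ is the optimum of a linear program. It is at most $\norm L_1$ in absolute value, so has second moment $O(n^2)$. Moreover, replacing $L$ by a rational vector $L'$ changes it by at most $\norm{L-L'}_1$. Thus $O(n^2\varepsilon^{-2})$ samples estimate $\Gamma(V)$ within $\pm\varepsilon/4$, with probability at least $\frac34$. Part~(a) follows from~\eqref{eq:width} with $c=1$.

For part~(b), choose $c$ with $\varphi(1/c)=\alpha$, so that $\kappa(c)=c\alpha-R(\alpha)$ by \eqref{eq:R} and~\eqref{eq:kappa}. By~\eqref{eq:width}, the two cases of $\Gap(\alpha,\beta)$ give $\Gamma(V)\ge\alpha n$ and $\Gamma(V)\le\alpha n-(R(\alpha)-\beta)n/c$, respectively. The estimate distinguishes between them.
\end{proof}

\section{Large polytopes with few vertices}\label{sec:cover}

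Both reductions need a 0/1 polytope that has few vertices but contains a prescribed set of fractional points. The right measure of a point $y\in[0,1]^k$ is its entropy $H(y)=\sum_iH(y_i)$. The binary entropy satisfies $|H(s)-H(s')|\le H(|s-s'|)$, so for $k\ge2$,
\begin{equation}\label{eq:cont}
\norm{y-y'}_\infty\le1/k\quad\Longrightarrow\quad|H(y)-H(y')|\le kH(1/k)\le1+\ln k.
\end{equation}

\begin{lemma}\label{lem:half}
Let $k$ be sufficiently large, and let $\xi_k=2\sqrt k\ln^2k$. Any closed halfspace containing a point $y\in[0,1]^k$ contains at least $e^{H(y)-\xi_k}$ points of $\{0,1\}^k$.
\end{lemma}

\begin{proof}
The point $y$ lies in a cell of the grid $\{0,\frac1k,\dots,1\}^k$, and the halfspace contains some corner $y'$ of that cell. So it contains $\{x:\ip\theta{x-y'}\ge0\}$ for some $\theta$. Let $\pi$ be the product distribution on $\{0,1\}^k$ with mean $y'$. Draw $X$ from $\pi$, and put $S=\ip\theta{X-y'}$.

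We first show that $\Pr(S\ge0)\ge1/(8k)$. We may assume that $S$ is not identically zero. Each nonconstant $X_i$ has variance at least $1/(2k)$, and its fourth central moment is at most its variance. Expanding the fourth power therefore gives $\Ex S^4\le2k(\Ex S^2)^2$. By the inequalities of H\"older and Cauchy--Schwarz, and since $\Ex S=0$,
\[
\frac{\Ex S^2}{2k}\le\frac{(\Ex S^2)^3}{\Ex S^4}\le(\Ex|S|)^2=4\bigl(\Ex\max\{S,0\}\bigr)^2\le4\Ex S^2\,\Pr(S>0),
\]
as required.

The variable $-\ln\pi(X)$ has mean $H(y')$, and is a sum of $k$ independent terms lying in $[0,\ln k]$. By Hoeffding's inequality, it falls below $H(y')-\sqrt k\ln^2k$ with probability at most $e^{-2\ln^2k}\le1/(16k)$. So the halfspace contains points of total probability at least $1/(16k)$, each of which has probability at most $\exp(-H(y')+\sqrt k\ln^2k)$. The lemma follows from this and~\eqref{eq:cont}.
\end{proof}

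\begin{lemma}\label{lem:cover}
For $0\le\lambda\le k\ln2$ there is a set $J\subseteq\{0,1\}^k$ with $\ln|J|\le k\ln2-\lambda+o(k)$, whose convex hull contains every $y\in[0,1]^k$ with $H(y)\ge\lambda$. The error term is uniform in~$\lambda$.
\end{lemma}

\begin{proof}
Let $J$ consist of $\lceil k^32^ke^{\xi_k-\lambda}\rceil$ independent uniform points of $\{0,1\}^k$. By Lemma~\ref{lem:half}, a given closed halfspace that contains a point $y$ with $H(y)\ge\lambda$ misses $J$ with probability at most $e^{-k^3}$. Halfspaces cut out only $2^{O(k^2)}$ distinct subsets of $\{0,1\}^k$. For large $k$, some choice of $J$ therefore meets all of these halfspaces. No such $y$ can then be separated from $\conv J$.
\end{proof}

In both applications $k$ is a constant, so $J$ can be built into the reduction.

\section{Polytopes defined by facets}\label{sec:facets}

Write $\ind(G)$ for the size of a largest independent set in a graph~$G$. By the PCP theorem~\cite{ALMSS,FGLSS}, there are constants $a>b>0$ such that it is \NP-hard to distinguish $N$-vertex graphs with $\ind(G)\ge aN$ from those with $\ind(G)\le bN$. The quantity $\ind(G)/N$ is multiplicative under the lexicographic product. By taking powers we can therefore make $a/b$ as large a constant as we like.

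\begin{theorem}\label{thm:facets}
For every $C>1$ there is an $\alpha>0$ such that $\Gap(\alpha,\alpha/C)$ is \NP-hard for polytopes given without auxiliary variables. Thus, unless $\RP=\NP$, no randomised polynomial-time algorithm approximates $\ln v(P)$ within a constant factor, and there is a $\rho>1$ such that none achieves ratio~$\rho^n$.
\end{theorem}

\begin{proof}
Fix $a$ and $b$ as above, with $a/b\ge2C$. We begin by building a gadget. Fix a small $\zeta>0$, and let $I\subset\{0,1\}^k$ consist of the vectors with exactly $\lfloor\zeta k\rfloor$ zeros. For $x\in I$ we have $H(x/2)=(k-\lfloor\zeta k\rfloor)\ln2$. So Lemma~\ref{lem:cover} supplies a set $J\subseteq\{0,1\}^k$ with
\[
x/2\in\conv J\quad\text{for all $x\in I$},\qquad \ln|J|\le\zeta k\ln2+o(k).
\]
On the other hand $\ln|I|\ge\zeta k\ln(1/\zeta)-o(k)$. Taking $\zeta$ small and then $k$ large, we may assume
\begin{equation}\label{eq:IJ}
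\ln(2+2|J|)\le b\ln|I|.
\end{equation}

The \emph{level} of a point $u\in\Rset^{k+2}$ is $s(u)=u_1+u_2$. Let $Q\subset\Rset^{k+2}$ be the 0/1 polytope with the following vertices:
\begin{itemize}[itemsep=0pt]
\item the origin, at level $0$;
\item the points $(1,0,x)$ and $(0,1,x)$ for $x\in J$, at level $1$;
\item the points $(1,1,x)$ for $x\in I$, at level $2$.
\end{itemize}
The midpoint of the origin and a vertex of level $2$ has the form $(\frac12,\frac12,x/2)$ with $x\in I$. It is therefore a convex combination of vertices of level~$1$. If a convex combination uses both the origin and a vertex of level~$2$, we can move equal weights from these two onto level~$1$ until one of the two weights vanishes. Repeating this shows that
\begin{equation}\label{eq:levels}
\text{each $u\in Q$ is the mean of a random vertex whose level is $\lfloor s(u)\rfloor$ or $\lceil s(u)\rceil$.}
\end{equation}

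Given a graph $G$ with $N$ vertices, let $n=(k+2)N$. Define $P\subset\Rset^n$ by
\begin{align*}
u^i\in Q,&\quad\text{for each vertex $i$ of $G$};\\
s(u^i)+s(u^j)\le2,&\quad\text{for each edge $ij$ of $G$}.
\end{align*}
As $Q$ is fixed, this is a system of inequalities of polynomial size, with no auxiliary variables.

We check that $P$ is a 0/1 polytope. Take a point of $P$ and write $s_i=s(u^i)$. Choose $\theta$ uniformly from $(0,1)$, and put
\[
S_i=\mathbf 1[\theta\le s_i]+\mathbf 1[\theta>2-s_i].
\]
Then $S_i\in\{\lfloor s_i\rfloor,\lceil s_i\rceil\}$ and $\Ex S_i=s_i$, so $S_i$ has the same law as the level in~\eqref{eq:levels}. For each $i$, draw a vertex of $Q$ from the distribution that~\eqref{eq:levels} gives for $u^i$, conditioned to have level $S_i$. The resulting 0/1 vector has the given point as its mean. If $ij$ is an edge and $S_i=2$, then $s_j\le2-s_i<\theta$, so $S_j=0$. Hence the random vector always lies in $P$, and $P$ is the convex hull of its 0/1 points.

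In any vertex of $P$, the blocks of level $2$ form an independent set of~$G$. Conversely, we may place arbitrary vertices of level $2$ on an independent set and the origin elsewhere. Therefore
\[
|I|^{\ind(G)}\le v(P)\le|I|^{\ind(G)}(2+2|J|)^N.
\]
Let $\alpha=a\ln|I|/(k+2)$. If $\ind(G)\ge aN$, then $\ln v(P)\ge\alpha n$. If $\ind(G)\le bN$, then~\eqref{eq:IJ} gives $\ln v(P)\le2bN\ln|I|\le\alpha n/C$.

The remaining assertions follow, since a randomised polynomial-time algorithm for an \NP-hard problem implies $\RP=\NP$.
\end{proof}

\section{A linear relaxation of satisfiability}\label{sec:relax}

The gadget above averages two polytopes at a time. To reach the threshold we must average many, and this needs a stronger relaxation.

Throughout this section, $\Phi$ is a 3-CNF formula with \emph{at most one} satisfying assignment. It has $N=2^m$ variables, indexed by $\{0,1\}^m$. Choose a prime $p$ with $2m+1\le p\le4m+2$, and let $\Fset$ be the field with $p$ elements. A \emph{solution} is a multilinear polynomial on $\Fset^m$ whose restriction to $\{0,1\}^m$ is a 0/1 assignment satisfying~$\Phi$. A multilinear polynomial is determined by that restriction, so there is at most one solution. If it exists, we call it~$f^*$.

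For $T\subseteq\Fset^m$, call a function $f:T\to\Fset$ \emph{admissible} if
\begin{itemize}[itemsep=0pt]
\item it is the restriction of a multilinear polynomial;
\item it takes values in $\{0,1\}$ on $T\cap\{0,1\}^m$;
\item it satisfies every clause whose variables all lie in $T$.
\end{itemize}
A \emph{$K$-window} is the union of a subset of an affine line in $\Fset^m$ and at most $K$ further points. A \emph{pseudo-distribution of order $K$} is a family $\mu=(\mu_T)$, indexed by the $K$-windows, with two properties. Each $\mu_T$ is a probability distribution on the admissible functions on~$T$. Whenever $T'\subseteq T$, the distribution $\mu_{T'}$ is the marginal of $\mu_T$. An event about the values of $f$ on a window thus has a well-defined probability, denoted $\mu(\cdot)$.

Suppose an event has positive probability and concerns the values at no more than $j$ points. Conditioning on it turns a pseudo-distribution of order $K$ into one of order $K-j$. If $f^*$ exists, the point masses on its restrictions form a pseudo-distribution of every order.

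For constant $K$ there are $2^{O(m\log m)}$ windows, each carrying at most $p^{p+K}=2^{O(m\log m)}$ functions. Admissibility can be tested by linear algebra and inspection of~$\Phi$. So the pseudo-distributions of order $K$ form a polytope whose defining inequalities can be written down in time $N^{O(\log\log N)}$.

Call $\mu$ \emph{spurious} if there is no solution, or if $\mu(f(x)=f^*(x))=0$ for some $x\in\Fset^m$. Conditioning preserves this property. Let
\[
u(x)=1-\sum_{y\in\Fset}\mu(f(x)=y)^2
\]
be the probability that two independent samples disagree at $x$, and let $\bar u$ be its average over $\Fset^m$.

\begin{lemma}\label{lem:rigid}
If $\mu$ is spurious and has order at least $3$, then $\bar u\ge\frac16$.
\end{lemma}

\begin{proof}
Fix $x\in\Fset^m$ and a nonzero $d\in\Fset^m$. Draw two independent samples on the line $\{x+jd:j\in\Fset\}$. Each is a polynomial in $j$ of degree at most $m$. If they disagree at $x$, then they disagree at $p-m-1$ or more other points of the line. Taking expectations,
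\[
(p-m-1)\,u(x)\le\sum_{j\ne0}u(x+jd).
\]
This is also true when $d=0$. Average over all $d\in\Fset^m$. For $j\neq0$ the point $x+jd$ is then uniform, and $p\ge2m+1$, so $u(x)\le2\bar u$ for \emph{every}~$x$.

Suppose that $\bar u<\frac16$. Then $u(x)<\frac13$, so each $x$ has a value $g(x)$ with $\mu(f(x)=g(x))>\frac23$. On any set of at most three points, $f$ agrees with $g$ with positive probability, and so $g$ is admissible there. It follows that $g$ is 0/1-valued on $\{0,1\}^m$ and satisfies every clause. It also follows that $g$ is affine on every axis-parallel line, so $g$ is multilinear. Hence $g=f^*$, and $\mu$ is not spurious.
\end{proof}

Let $q\ge1$. For a tuple $X=(x_1,\dots,x_q)$ of points of $\Fset^m$, write $f(X)=(f(x_1),\dots,f(x_q))$, and let $\mu_X$ be the law of $f(X)$ under $\mu$. We regard distributions as vectors, so $\norm{\mu_X}_\infty$ is the largest probability of a single outcome. Expectations over $X$ are with respect to the uniform distribution on $(\Fset^m)^q$.

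\begin{lemma}\label{lem:spread}
If $\mu$ is spurious and has order at least $q+3$, then $\Ex_X\norm{\mu_X}_\infty\le(5/6)^{q/2}$.
\end{lemma}

\begin{proof}
Let $Y$ be a tuple of fewer than $q$ points. For each $\sigma$ with $\mu_Y(\sigma)>0$, let $u_\sigma$ be the function $u$ belonging to $\mu$ conditioned on $f(Y)=\sigma$. Appending a point $x$ to $Y$ gives
\[
\norm{\mu_{(Y,x)}}_2^2=\sum_\sigma\mu_Y(\sigma)^2\bigl(1-u_\sigma(x)\bigr).
\]
Each conditioned pseudo-distribution is spurious and has order at least~$3$. By Lemma~\ref{lem:rigid}, the average of the right-hand side over $x$ is at most $\frac56\norm{\mu_Y}_2^2$. Induction gives $\Ex_X\norm{\mu_X}_2^2\le(5/6)^q$. The lemma follows from $\norm\cdot_\infty\le\norm\cdot_2$ and Jensen's inequality.
\end{proof}

The next lemma is the one we shall use. It splits any pseudo-distribution into the true solution and a well-spread remainder. The splitting has no error term, and the bound on the remainder holds however small its weight may be. We write $\delta_\sigma$ for the point mass at~$\sigma$.

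\begin{lemma}\label{lem:split}
Let $\mu$ be a pseudo-distribution of order $2q+3$. There exist $t\in[0,1]$ and probability distributions $\nu_X$ on $\Fset^q$ such that
\[
\mu_X=t\,\delta_{f^*(X)}+(1-t)\,\nu_X\quad\text{for all $X$},\qquad\text{and}\qquad\Ex_X\norm{\nu_X}_\infty\le2(5/6)^{q/2}.
\]
If there is no solution, then $t=0$ and the first term is absent.
\end{lemma}

\begin{proof}
If there is no solution, take $\nu_X=\mu_X$ and apply Lemma~\ref{lem:spread}. Otherwise let
\[
\eta=\max_X\mu\bigl(f(X)\ne f^*(X)\bigr),
\]
and let $X_0$ attain the maximum. Put $t=1-\eta$. If $\eta=0$, we may take each $\nu_X$ to be uniform. So assume that $\eta>0$, and define $\nu_X=(\mu_X-t\,\delta_{f^*(X)})/\eta$. By the choice of $\eta$, this is a probability distribution.

Let $\mu'$ be $\mu$ conditioned on $f(X_0)\ne f^*(X_0)$. It is a convex combination of the pseudo-distributions obtained by conditioning on $f(X_0)=\sigma$ for $\sigma\ne f^*(X_0)$. These are spurious and have order $q+3$. By Lemma~\ref{lem:spread} and convexity of the norm,
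\begin{equation}\label{eq:muprime}
\Ex_X\norm{\mu'_X}_\infty\le(5/6)^{q/2}.
\end{equation}

Fix $X$ and write $\sigma^*=f^*(X)$. The event on which we conditioned has probability $\eta$, so $\mu_X\ge\eta\mu'_X$ pointwise. Hence $\nu_X(\sigma)\ge\mu'_X(\sigma)$ for all $\sigma\ne\sigma^*$. Both distributions have total mass~$1$, so
\[
\nu_X(\sigma^*)+\sum_{\sigma\ne\sigma^*}\bigl(\nu_X(\sigma)-\mu'_X(\sigma)\bigr)=\mu'_X(\sigma^*).
\]
Every term on the left is nonnegative, and is therefore at most $\mu'_X(\sigma^*)$. Thus $\norm{\nu_X}_\infty\le2\norm{\mu'_X}_\infty$, and~\eqref{eq:muprime} completes the proof.
\end{proof}

\section{Projected polytopes}\label{sec:main}

We now describe the averages of hypersimplices mentioned in the introduction. Fix $c>0$, and identify $\Zset_k$ with $\{0,\dots,k-1\}$. For $\tau\in\Zset_k$, and for a probability distribution $w$ on $\Zset_k$, define
\[
\ell(\tau)=\bigl\lfloor k\,\psi_{1/c}(\tau/k)\bigr\rfloor,\qquad
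\Delta(w)=\sum_{\tau\in\Zset_k}w(\tau)\,\Delta_{\ell(\tau)},
\]
where the sum is a Minkowski sum. Let $\omega$ be the uniform distribution on $\Zset_k$.

\begin{lemma}\label{lem:gadget}
As $k\to\infty$, the following hold.
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item $\frac1k\sum_\tau\ln\binom k{\ell(\tau)}=k\,\varphi(1/c)+o(k)$.
\item There is a set $J\subseteq\{0,1\}^k$ with $\ln|J|\le k(\ln2-\varphi(c))+o(k)$, such that $\Delta(w)\subseteq\conv J$ whenever $\norm{w-\omega}_1\le1/k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\ln\binom k\ell=kH(\ell/k)+O(\log k)$. So part~(a) expresses the convergence of a Riemann sum for $\varphi(1/c)$.

For part~(b), consider a vertex of $\Delta(\omega)$. It is the unique maximiser of some linear function with distinct coefficients. On $\Delta_\ell$, this function is maximised by placing ones in the $\ell$ coordinates with the largest coefficients. The vertex is therefore a permutation of the vector with entries
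\[
y_j=\frac{|\{\tau:\ell(\tau)\ge j\}|}k=1-\frac{\lceil k\,\psi_c(j/k)\rceil}k\qquad(1\le j\le k).
\]
By~\eqref{eq:cont} and another Riemann sum, $H(y)=k\varphi(c)+o(k)$. As $H$ is concave, every point of $\Delta(\omega)$ has at least this entropy. If $\norm{w-\omega}_1\le1/k$, then every point of $\Delta(w)$ is within $\ell_\infty$-distance $1/k$ of a point of $\Delta(\omega)$. By~\eqref{eq:cont}, its entropy is at least $k\varphi(c)-o(k)$. Now apply Lemma~\ref{lem:cover}.
\end{proof}

\begin{theorem}\label{thm:main}
Suppose that one of the following is possible in randomised polynomial time for projected 0/1 polytopes:
\begin{enumerate}[label=(\alph*),itemsep=0pt]
\item achieving ratio $\rho^n$, for some constant $\rho<e/2$;
\item solving $\Gap(\alpha,\beta)$, for some constants $0<\beta<\alpha<\ln2$ with $\beta>R(\alpha)$.
\end{enumerate}
Then $\NP\subseteq\BPTIME(N^{O(\log\log N)})$.
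\end{theorem}

\begin{proof}
We first observe that (a) implies~(b). Recall that $R(\frac12)=\ln2-\frac12$, so $\frac12-R(\frac12)=\ln(e/2)$. Take $\alpha=\frac12$, and take $\beta$ slightly larger than $R(\frac12)$, so that $\alpha-\beta>\ln\rho$. An algorithm with ratio $\rho^n$ then solves $\Gap(\alpha,\beta)$.

So assume~(b). By~\eqref{eq:R} and continuity, there is a $c>0$ with $\varphi(1/c)>\alpha$ and $\ln2-\varphi(c)<\beta$. By Lemma~\ref{lem:gadget}, we can fix $k$ and $J$ satisfying the containment in that lemma, and such that
\begin{equation}\label{eq:params}
\frac1k\sum_\tau\ln\binom k{\ell(\tau)}\ge\alpha k,\qquad\ln(4|J|)\le\beta k.
\end{equation}
Finally, fix $q$ with $2(5/6)^{q/2}\le k^{-4}$. These are all constants.

Let $\Phi$ be a formula as in Section~\ref{sec:relax}. We shall construct a projected 0/1 polytope $P$, with $v(P)\ge e^{\alpha n}$ if $\Phi$ is satisfiable and $v(P)\le e^{\beta n}$ if it is not.

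\medskip\noindent\emph{The blocks.}
Each table $(a_{i,y})\in\Zset_k^{\{1,\dots,q\}\times\Fset}$ defines a hash function $h:\Fset^q\to\Zset_k$, by $h(\sigma)=\sum_ia_{i,\sigma_i}$. When the table is uniformly random, the values of $h$ at any two distinct arguments are independent and uniform. A \emph{block} is a pair $b=(X,h)$, where $X\in(\Fset^m)^q$ and $h$ is given by such a table. The number of blocks is
\[
M=p^{mq}k^{pq}=N^{O(\log\log N)},
\]
which is divisible by~$k$. Each block has $k$ coordinates, so $n=kM$. We write $y_b\in\Rset^k$ for the part of $y\in\Rset^n$ in block~$b$.

\medskip\noindent\emph{The polytope.}
Let $P_0$ be the convex hull of those vectors in $\{0,1\}^n$ for which $y_b\in J$ in all but at most $M/k$ blocks. We claim that $P_0$ is the projection onto $y$ of the system
\begin{equation}\label{eq:P0}
y_b\in(1-d_b)\conv J+d_b\,[0,1]^k,\qquad0\le d_b\le1,\qquad\sum_bd_b\le M/k.
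\end{equation}
The projection is convex and contains the vectors that define $P_0$. Conversely, write a feasible point as $y_b=(1-d_b)y'_b+d_by''_b$, with $y'_b\in\conv J$ and $y''_b\in[0,1]^k$. Since $M/k$ is an integer, $d$ is the mean of a random 0/1 vector with at most $M/k$ ones. Using $y''_b$ at the ones and $y'_b$ at the zeros gives a random point of $P_0$ with mean~$y$.

For a pseudo-distribution $\mu$ of order $2q+3$ and a block $b=(X,h)$, let $w^\mu_b$ be the law of $h(\sigma)$ when $\sigma$ is drawn from $\mu_X$. It depends linearly on $\mu$. Define
\[
P_1=\bigl\{y:\text{for some such $\mu$, we have }y_b\in\Delta(w^\mu_b)\text{ for all $b$}\bigr\},\qquad P=\conv(P_0\cup P_1).
\]
The condition $y_b\in\Delta(w_b^\mu)$ is expressed by linear constraints in auxiliary vectors $z_{b,\tau}\in\Rset^k$:
\[
y_b=\sum_\tau z_{b,\tau},\qquad\mathbf 0\le z_{b,\tau}\le w^\mu_b(\tau)\mathbf 1,\qquad\ip{\mathbf 1}{z_{b,\tau}}=\ell(\tau)\,w^\mu_b(\tau).
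\]
The system~\eqref{eq:P0} is made linear in the same way. So each $P_i$ is a projection $\Pi_i\{z_i:A_iz_i\le b_i\}$, where we include the bounds $\mathbf 0\le z_i\le\mathbf 1$ among the inequalities. By the construction of Balas~\cite{Balas}, $P$ is the projection onto $y$ of
\[
y=\Pi_0z_0+\Pi_1z_1,\qquad A_0z_0\le(1-s)b_0,\qquad A_1z_1\le s\,b_1,\qquad0\le s\le1.
\]
This remains correct if $P_1$ is empty, since then $s=0$ and $z_1=\mathbf 0$ are forced. The whole system can be written down in time $N^{O(\log\log N)}$.

\medskip\noindent\emph{The promise.}
If the solution $f^*$ exists, let $\tau_b=h(f^*(X))$ for each block $b=(X,h)$, and define the 0/1 polytope
\[
S=\prod_b\Delta_{\ell(\tau_b)}.
\]
The pseudo-distribution concentrated on $f^*$ shows that $S\subseteq P_1$. If there is no solution, let $S$ be empty. We claim that, in either case,
\begin{equation}\label{eq:hull}
P=\conv(P_0\cup S).
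\end{equation}
In particular, $P$ is a 0/1 polytope.

To prove~\eqref{eq:hull}, take $y\in P_1$, witnessed by $\mu$. Write $y_b=\sum_\tau w^\mu_b(\tau)\,y_{b,\tau}$ with $y_{b,\tau}\in\Delta_{\ell(\tau)}$. Let $t$ and $\nu_X$ be as in Lemma~\ref{lem:split}. For $b=(X,h)$, let $w'_b$ be the law of $h(\sigma)$ when $\sigma$ is drawn from $\nu_X$. Then $w^\mu_b=t\,\delta_{\tau_b}+(1-t)w'_b$. Hence
\[
y=t\,y^*+(1-t)\,y',\qquad\text{where}\quad y^*_b=y_{b,\tau_b}\quad\text{and}\quad y'_b=\sum_\tau w'_b(\tau)\,y_{b,\tau}.
\]
Here $y^*\in S$, and the first term is absent when there is no solution. It remains to show that $y'\in P_0$.

For fixed $X$, pairwise independence of the hash values gives
\[
\Ex_h\norm{w'_{(X,h)}-\omega}_2^2=\Ex_h\norm{w'_{(X,h)}}_2^2-\frac1k=\Bigl(1-\frac1k\Bigr)\norm{\nu_X}_2^2\le\norm{\nu_X}_\infty.
\]
By Lemma~\ref{lem:split} and the choice of $q$, the average of $\norm{w'_b-\omega}_2^2$ over all blocks is at most $k^{-4}$. So at most $M/k$ blocks have $\norm{w'_b-\omega}_2^2>k^{-3}$. Every other block has $\norm{w'_b-\omega}_1\le1/k$, and so $y'_b\in\Delta(w'_b)\subseteq\conv J$. Setting $d_b=1$ on the exceptional blocks and $d_b=0$ elsewhere, we see that $y'$ satisfies~\eqref{eq:P0}. This proves~\eqref{eq:hull}.

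\medskip\noindent\emph{The number of vertices.}
Suppose that $\Phi$ is satisfiable. Every vertex of $S$ is a 0/1 point of $P$, and so is a vertex of $P$. For each $X$, the value $h(f^*(X))$ is uniform over the choice of~$h$. So each $\tau\in\Zset_k$ equals $\tau_b$ for exactly $M/k$ blocks. By~\eqref{eq:params},
\[
\ln v(P)\ge\frac Mk\sum_\tau\ln\binom k{\ell(\tau)}\ge\alpha n.
\]
Suppose instead that $\Phi$ is unsatisfiable, so that $P=P_0$. A vertex is specified by its set of exceptional blocks, their contents, and an element of $J$ for each remaining block. By~\eqref{eq:params},
\[
v(P)\le2^M\,(2^k)^{M/k}\,|J|^M=(4|J|)^M\le e^{\beta n}.
\]

\medskip\noindent\emph{Deciding satisfiability.}
Valiant and Vazirani~\cite{VV} give a randomised polynomial-time map on formulas with the following properties. An unsatisfiable formula is always sent to an unsatisfiable one. A satisfiable formula is sent, with inverse-polynomial probability, to one with exactly one satisfying assignment. The standard conversion to 3-CNF preserves the number of satisfying assignments. So does padding to $2^m$ variables with variables forced to be~$0$.

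Given a formula, apply this map polynomially many times, and construct $P$ from each output. Run the algorithm for $\Gap(\alpha,\beta)$ on each $P$, with its error probability made small by repetition, and stop it at its time bound. Accept if any run reports that $v(P)\ge e^{\alpha n}$.

For an unsatisfiable input, every $P$ meets the promise and has few vertices, so we reject with high probability. For a satisfiable input, it is likely that some $P$ meets the promise and has many vertices, and then we accept with high probability. The promise may fail for the other outputs in this case, but that does no harm. The total time is $N^{O(\log\log N)}$, where $N$ now denotes the size of the input formula.
\end{proof}

\section{Removing the auxiliary variables}

Theorem~\ref{thm:main} uses projection in an essential way. The lifted polytope may have fractional vertices coming from pseudo-distributions, and it is only after projection that $P_0$ absorbs them. In Theorem~\ref{thm:facets}, by contrast, the fractional solutions of the relaxation become genuine 0/1 vertices, each carrying few choices. That construction depends on half-integrality, and we do not know how to make it average more than two polytopes in one step.

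\begin{problem}
Is $e/2$ also the optimal base for \textup{\textsc{\#Vertices of a 0/1 Polytope}}, or can a list of facets be exploited to obtain a smaller one?
\end{problem}

\end{document}
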